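\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\N}{\mathbb{N}}
\newcommand{\NN}{{\N^{\N}}}
\newcommand{\roth}{{[\N]^{\infty}}}
\newcommand{\Fin}{{[\N]^{<\infty}}}
\newcommand{\Can}{\mathbf{C}}
\newcommand{\Ga}{\Gamma}
\newcommand{\sgg}{\mathsf{S}_1(\Ga,\Ga)}
\newcommand{\Ugg}[1]{\mathsf{U}_{#1}(\Ga,\Ga)}
\newcommand{\id}{\mathrm{id}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\sbst}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\x}{\times}
\newcommand{\rest}{\mathord{\upharpoonright}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\newtheorem{prob}[thm]{Problem}
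\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title[Strongly Hurewicz sets]{Strongly Hurewicz sets of reals: Optimal bounds in ZFC, and a consistent collapse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Tsaban constructed in ZFC sets of reals $X$, of cardinality $\fb$, that satisfy $\Ugg{2}$:
two sets from each of countably many point-cofinite covers suffice to form a point-cofinite cover.
In Section 2 we prove that for these sets, $X^k$ satisfies $\Ugg{k+1}$ for every $k$,
and that for no $k$ can the number $k+1$ be lowered in ZFC.

The properties $\Ugg{k}$ are known to be consistently distinct. Sections 3--5 show that they may also
coincide. Our main result is the consistency of the following statement:
\begin{quote}
Every Hurewicz set of reals with no perfect subset is a $\gamma$-set.
\end{quote}
This solves a problem of Repov\v{s}, Tsaban, and Zdomskyy. It follows that the existence of the
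separating sets sought in a conjecture of Tsaban, and in a problem of Zdomskyy, is independent of ZFC.
\end{abstract}

\maketitle
\tableofcontents

\section{The Repov\v{s}--Tsaban--Zdomskyy Problem}

Call a sequence of open subsets of a space $X$ \emph{point-cofinite} if each point of $X$ lies in almost all
(that is, all but finitely many) of its terms. The space is \emph{Hurewicz} if for all open covers
$\cU_1,\cU_2,\dots$ of $X$, there are finite $\cF_n\sbst\cU_n$ such that the sequence
$\bigcup\cF_1,\bigcup\cF_2,\dots$ is point-cofinite. Tsaban \cite{Book} refined this property by counting the
chosen sets. Let $\N=\{1,2,\dots\}$ and $f\in\NN$.
\begin{description}
\item[$\Ugg{f}$] Given, for each $n$, a point-cofinite sequence $(U^n_m)_{m\in\N}$, there are an infinite
$I\sbst\N$ and sets $F_n\sbst\N$ with $|F_n|\le f(n)$, $n\in I$, such that
$(\bigcup_{m\in F_n}U^n_m)_{n\in I}$ is point-cofinite.\footnote{The definition in \cite{Book} is phrased with covers
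having no finite subcover, and allows empty selections. For noncompact sets of reals the two definitions agree:
To rule out finite subcovers, subtract from $U^n_m$ the $m$-th tail of a fixed infinite closed discrete set.
The present wording has the advantage of not being vacuous for compact sets.}
\end{description}
The cases of interest are the constant functions $k$ and the identity function $\id$.
For constant $f$ one may demand that $I=\N$: Replace $U^n_m$ by $U^1_m\cap\dots\cap U^n_m$, so that a choice made for $n$
also serves all smaller indices. Thus, $\Ugg{1}$ is the classical property $\sgg$.

A set of reals $X$ is a \emph{$\gamma$-set} \cite{GN} if the following holds: Whenever $\cU$ is a family of proper open subsets of $X$,
and each finite subset of $X$ is contained in a member of $\cU$, some sequence of members of $\cU$ is point-cofinite.
For sets of reals we have the following implications \cite{GN,Book}:\footnote{To see that $\Ugg{\id}$ excludes perfect subsets,
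note that it passes to closed subsets, and fails for the Cantor space $\prod_n\{a\sbst\N : |a|\le n\}$, as witnessed by
$U^n_m=\{y : m\notin y(n)\}$.}
\begin{equation}\label{chain}
\begin{gathered}
\gamma\text{-set}\ \Rightarrow\ \sgg\ \Rightarrow\ \Ugg{2}\ \Rightarrow\ \Ugg{3}\ \Rightarrow\ \cdots\\
\cdots\ \Rightarrow\ \Ugg{\id}\ \Rightarrow\ \text{Hurewicz with no perfect subset.}
\end{gathered}
\end{equation}

The standard examples live in $P(\N)$, identified with the Cantor space $\Can=\{0,1\}^\N$.
We write $\Fin$ and $\roth$ for the families of finite and of infinite subsets of $\N$, and identify a member of $\roth$ with its
increasing enumeration. As usual, $a\le^* b$ means that $a(n)\le b(n)$ for almost all $n$, and $\fb$ is the least
cardinality of a $\le^*$-unbounded set. An unbounded set $B=\{b_\alpha:\alpha<\fb\}\sbst\roth$ is:
\begin{enumerate}
\item a \emph{$\fb$-scale}, if $b_\alpha\le^* b_\beta$ for all $\alpha<\beta$;
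\item a \emph{slalom $\fb$-scale}, if for all $\alpha<\beta$, $b_\alpha$ meets almost all of the intervals
$[b_\beta(n),b_\beta(n+1))$.
\end{enumerate}
Both kinds exist in ZFC \cite{Book}.

\begin{thm}[Tsaban {\cite[Theorem 4.4]{Book}}]\label{Ts}
If $B$ is a slalom $\fb$-scale, then $B\cup\Fin$ satisfies $\Ugg{2}$.
\end{thm}

\begin{thm}[Miller--Tsaban \cite{MT}]\label{MT}
In Laver's model, all sets of reals satisfying $\sgg$ have cardinality smaller than $\fb$.
\end{thm}

Our first result, proved in Section \ref{sec:powers}, extends this pair of theorems to all dimensions.

\begin{thm}\label{powers}
Let $k\in\N$.
\begin{enumerate}
\item If $B$ is a slalom $\fb$-scale, then $(B\cup\Fin)^k$ satisfies $\Ugg{k+1}$.
\item If $B$ is a $\fb$-scale, then $(B\cup\Fin)^k$ satisfies $\Ugg{\id}$.
\item If $X^k$ satisfies $\Ugg{k}$, then $X$ satisfies $\sgg$. In particular, it is consistent that no set of reals of
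cardinality $\fb$ has this property.
\end{enumerate}
\end{thm}

The powers in (2) were known to be Hurewicz (Bartoszy\'nski--Tsaban \cite{BT}), and Pawlikowski, Szewczak, and Zdomskyy \cite{PSZ}
recently proved that they all satisfy $\mathsf{S}_1(\Ga,\mathrm{O})$ or, equivalently, that they all satisfy $\mathsf{S}_1(\Ga,\Omega)$.
Item (2) contains both results, since $\Ugg{\id}$ implies $\mathsf{S}_1(\Ga,\mathrm{O})$ \cite[Section 3]{Book}.

Which of the implications in \eqref{chain} are strict? Tsaban conjectured in \cite{Book} that $\Ugg{\id}$ does not imply $\Ugg{2}$.
A problem of Zdomskyy, recorded there, asks for a counterexample to the converse of the last implication.
Consistent examples are now available at each of these levels. They are due to Tsaban \cite{Omit} and, under the Continuum Hypothesis,
to Liu, He, and Zhang (see the account in \cite{SWZ}) and to Szewczak, Weiss, and Zdomskyy \cite{SWZ}.
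It remains to decide whether any such example exists in ZFC. This question goes back to 2008.

\begin{prob}[Repov\v{s}--Tsaban--Zdomskyy {\cite[Problem 4.1]{RTZ}}]\label{RTZprob}
Is it consistent that every Hurewicz set of reals with no perfect subset satisfies $\sgg$?
\end{prob}

The closest result we know of is the following.

\begin{thm}[Chodounsk\'y--Repov\v{s}--Zdomskyy \cite{CRZ}]\label{CRZ}
It is consistent that $\fb=\aleph_1$, and every set of reals of cardinality $\aleph_1$, all of whose finite powers are Hurewicz,
is a $\gamma$-set.
\end{thm}

This takes care of the sets $B\cup\Fin$. It says nothing on Hurewicz sets with a non-Hurewicz power, or on larger sets.
We remove both restrictions.

\begin{thm}\label{main}
If ZFC is consistent, then so is ZFC together with $\fb=\aleph_1$, $\fc=\aleph_2$, and the equivalence of the following
for all sets of reals $X$:
\begin{enumerate}
\item $X$ is Hurewicz and has no perfect subset;
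\item $X$ is Hurewicz and $|X|\le\aleph_1$;
\item $X$ is a $\gamma$-set.
\end{enumerate}
\end{thm}

Thus, Problem \ref{RTZprob} has a positive solution, and no two of the properties in \eqref{chain} can be separated in ZFC.
The proof occupies Sections \ref{sec:forcing}--\ref{sec:model}, which do not depend on Section \ref{sec:powers}.

\section{Finite powers, in ZFC}\label{sec:powers}

Fix $k$, a set $X$ with $\Fin\sbst X\sbst P(\N)$, and point-cofinite sequences $(U^n_m)_{m\in\N}$, $n\in\N$, in $X^k$.
The next lemma is a version with parameters of a lemma of Galvin and Miller \cite{GM}; related versions appear in \cite{PSZ}.

\begin{lem}\label{modulus}
Let $Y\sbst X$ and $|Y|<\fb$. There is an increasing $g\in\NN$, with $g(s)>s$ for all $s$, that has the following property.
For all $S\sbst\{1,\dots,k\}$ and $u\in Y^S$, for almost all $s$:
\begin{quote}
If $n\le s$, $m\ge g(s)$, $x\in X^k$ extends $u$, and $x_i\cap[s,g(m))=\emptyset$ for all $i\notin S$, then $x\in U^n_m$.
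\end{quote}
\end{lem}
\begin{proof}
Fix $S$ and $u$. Let $T_s$ be the finite set of those $t\in X^k$ that extend $u$ and have $t_i\sbst[1,s)$ for all $i\notin S$.
Choose $g_u(s)$ such that $T_s\sbst U^n_m$ for all $n\le s$ and $m\ge g_u(s)$.
As the sets $U^n_m$ are open, there is $g'_u(m)\ge m$ such that for all $n\le m$ and $t\in T_m\cap U^n_m$, the set $U^n_m$ contains each $x\in X^k$
that extends $u$ and has $x_i\cap[1,g'_u(m))=t_i$ for all $i\notin S$.

There are fewer than $\fb$ functions $g_u,g'_u$. Let $g$ be an increasing $\le^*$-bound for them, with $g(s)>s$ for all $s$.
For large $s$, and $n,m,x$ as in the statement, replace $x_i$ by $x_i\cap[1,s)$ for each $i\notin S$.
The resulting point $t$ lies in $T_s\sbst T_m\cap U^n_m$, and hence $x\in U^n_m$.
\end{proof}

We call $g$ a \emph{modulus} for $Y$. The displayed condition persists, for the same numbers $s$, when $g$ is enlarged.
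A \emph{$g$-window} is an interval $[s,g(g(s)))$, and its \emph{index} is $g(s)$.
A \emph{run} is a finite sequence of $g$-windows, each beginning where the previous one ends.

\begin{proof}[Proof of Theorem \ref{powers}(1,2)]
Let $B=\{b_\alpha:\alpha<\fb\}$ and $X=B\cup\Fin$. We choose ordinals $0=\delta_1<\delta_2<\dots$ below $\fb$, and functions $g_1\le g_2\le\dots$.
Given $\delta_j$, let $g_j$ be a modulus for
$$Y_j=\Fin\cup\{b_\beta:\beta<\delta_j\}.$$
The choice of $\delta_{j+1}$ is specified below. Let $\delta=\sup_j\delta_j$. As $\fb$ is regular and uncountable, $\delta<\fb$.

Call a coordinate of a point $x\in X^k$ \emph{large} if it is not in $\bigcup_jY_j$. Each large coordinate is equal to $b_\beta$ for some $\beta\ge\delta$.
The other coordinates of $x$ lie in a single set $Y_j$. Therefore, for each $x\in X^k$, the following holds for almost all $j$:
\begin{itemize}
\item[$(*)$] If a $g_j$-window begins at $s\ge j$, has index $m$, and is disjoint from all large coordinates of $x$, then $x\in U^n_m$ for all $n\le s$.
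\end{itemize}

(1) The definition of a slalom $\fb$-scale gives:
\begin{itemize}
\item[$(**)$] For $\alpha\le\beta$, every interval that is disjoint from $b_\alpha$, and begins sufficiently late, contains at most one element of $b_\beta$.
\end{itemize}
Given $g_j$, partition $\N$ into intervals, each being the union of a run of $2k+2$ $g_j$-windows.
Since $B$ is unbounded, some $b_\alpha$ is disjoint from infinitely many of these intervals \cite[Lemma 2.13]{Book}.
Take $\delta_{j+1}>\alpha,\delta_j$. By $(**)$, the set $b_\delta$ is then disjoint from runs of $k+1$ $g_j$-windows that begin arbitrarily late.

For each $n$, fix a run of $k+1$ $g_n$-windows that begins after $n$ and is disjoint from $b_\delta$. Let $F_n$ be the set of their indices.
Let $x\in X^k$. By $(**)$, for almost all $n$, each large coordinate of $x$ meets at most one window of the $n$-th run.
Some window is thus missed by all of them, and $x\in\bigcup_{m\in F_n}U^n_m$ by $(*)$.

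(2) Given $g_j$, let $e_j(r)$ be the right endpoint of the run of $kr+1$ $g_j$-windows that begins at $kr+1$.
Take $\delta_{j+1}>\delta_j$ such that $b_{\delta_{j+1}}\not\le^* e_j$. Then $b_\delta\not\le^* e_j$ for all $j$, and
we can pick $r_1<r_2<\dots$ with $b_\delta(r_j)>e_j(r_j)$. Let $n_j=kr_j+1$, and let $F_{n_j}$ be the set of indices
in the run of $n_j$ $g_j$-windows beginning at $n_j$.

Let $x\in X^k$. For almost all $j$, each large coordinate of $x$ has fewer than $r_j$ elements below $e_j(r_j)$.
Again some window is missed by all of them, and $x\in\bigcup_{m\in F_{n_j}}U^{n_j}_m$ by $(*)$.
\end{proof}

Theorem \ref{powers}(3) follows, by induction on $k$, from the next lemma and Theorem \ref{MT}.

\begin{lem}
If $X$ does not satisfy $\Ugg{k}$ and $Y$ does not satisfy $\Ugg{l}$, then $X\x Y$ does not satisfy $\Ugg{k+l}$.
\end{lem}
\begin{proof}
Let $(U^n_m)$ and $(V^n_m)$ witness the two failures, and consider the sets $U^n_m\x V^n_m$.
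Given an infinite $I$ and sets $F_n$ of cardinality at most $k+l$, write $F_n=F'_n\cup F''_n$ with $|F'_n|\le k$ and $|F''_n|\le l$.
There are $x\in X$ and an infinite $I'\sbst I$ such that $x\notin\bigcup_{m\in F'_n}U^n_m$ for all $n\in I'$.
Next, there is $y\in Y$ such that $y\notin\bigcup_{m\in F''_n}V^n_m$ for infinitely many $n\in I'$.
For these $n$, we have $(x,y)\notin\bigcup_{m\in F_n}U^n_m\x V^n_m$.
\end{proof}

If $\fb=\fc$, then there is a slalom $\fb$-scale $B$ such that $B\cup\Fin$ does not satisfy $\sgg$ \cite[Theorem 4.5]{Book}.
The known separations at the finite levels are therefore witnessed by the powers of a single set.

\begin{cor}\label{strict}
Assume that $\fb=\fc$. There is a set of reals $X$ such that for each $k$, $X^k$ satisfies $\Ugg{k+1}$ but not $\Ugg{k}$.\qed
\end{cor}

\section{Forcing with a Hurewicz set}\label{sec:forcing}

Theorem \ref{CRZ} is proved in \cite{CRZ} using Mathias forcing with filters. Its side conditions are, in effect, finite subsets of the given set $H$,
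and this is why all finite powers of $H$ need to be Hurewicz. We use instead compact sets of tuples that cannot be separated from $H$.
The only tool required is the following.

\begin{thm}[Just, et al.\ {\cite[Theorem 5.7]{coc2}}]\label{JMSS}
Let $H\sbst\Can$ be Hurewicz. For each $\sigma$-compact $L\sbst\Can\sm H$, there is a $\sigma$-compact set that contains $H$ and is disjoint from $L$.
\end{thm}

Throughout this section, $H\sbst\Can$ is a fixed Hurewicz set. We allow $r=0$ in $\Can^r$, in which case this is a one-point space.

\begin{defn}
A \emph{hull} of $H$ is a $\sigma$-compact set $F$ with $H\sbst F\sbst\Can$.
A set $L\sbst\Can^r$ is \emph{negligible} if it is disjoint from $F^r$ for some hull $F$.
A nonempty compact set $M\sbst\Can^r$ is \emph{essential} if $M\cap F^r$ is dense in $M$ for every hull $F$.
\end{defn}

The intersection of two hulls is a hull, and so finite unions of negligible sets are negligible.
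A countable intersection of hulls need not be $\sigma$-compact. Nevertheless, we have the following.

\begin{lem}\label{ideal}
For each $r$, a countable union of negligible compact subsets of $\Can^r$ is negligible.
\end{lem}
\begin{proof}
Let $L_n$ be compact and disjoint from $F_n^r$, where $F_n$ is a hull.
By induction on $j\le r$, we find hulls $E_1,\dots,E_j$ such that
$$L_n\cap(E_1\x\dots\x E_j\x F_n^{r-j})=\emptyset\quad\text{for all }n.$$
Assume that this holds for some $j<r$. The projection of
$$L_n\cap(E_1\x\dots\x E_j\x\Can\x F_n^{r-j-1})$$
on coordinate $j+1$ is $\sigma$-compact. It is disjoint from $F_n$, and thus from $H$.
By Theorem \ref{JMSS}, some hull $E_{j+1}$ is disjoint from all of these projections.
In the end, the hull $E_1\cap\dots\cap E_r$ is as required.
\end{proof}

\begin{lem}\label{ess}
\mbox{}
\begin{enumerate}
\item The one-point space $\Can^0$ is essential, and so is $\{x\}$ for each $x\in H$.
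\item Finite products of essential sets are essential, and so are nonempty relatively clopen subsets of essential sets.
\item Every compact set $L\sbst\Can^r$ that is not negligible has an essential subset.
\end{enumerate}
\end{lem}
\begin{proof}
Only (3) requires a proof. Obtain $M$ by removing from $L$ all clopen sets $O\sbst\Can^r$ for which $L\cap O$ is negligible.
By Lemma \ref{ideal}, $L\sm M$ is negligible, and so $M\neq\emptyset$.
If $O$ is clopen and $M\cap O$ is negligible, then so is $L\cap O$, and hence $M\cap O=\emptyset$. Thus, $M$ is essential.
\end{proof}

\begin{defn}
A condition in $\bbP_H$ is a pair $(s,M)$, where $s$ (the \emph{stem}) is a finite sequence of clopen subsets of $\Can$,
and $M\sbst\Can^r$ is essential, for some $r\ge 0$. We let $(s',M')\le(s,M)$ if $s'$ extends $s$, and for each $z'\in M'$ there is $z\in M$ such that:
\begin{enumerate}
\item each coordinate of $z$ occurs among the coordinates of $z'$; and
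\item each coordinate of $z$ belongs to every clopen set that $s'$ appends to $s$.
\end{enumerate}
\end{defn}

This relation is reflexive and transitive. If the stem of $q$ extends that of $p$, we write $C(p,q)$ for the intersection of the appended clopen sets
(this is $\Can$ when the stems are equal).

\begin{lem}\label{basic}
Let $p=(s,M)\in\bbP_H$, with $M\sbst\Can^r$.
\begin{enumerate}
\item For each essential $M'$, the condition $(s,M\x M')$ extends both $(s,M)$ and $(s,M')$. In particular, $\bbP_H$ is $\sigma$-centered.
\item If $q\le p$, then $M\cap C(p,q)^r\neq\emptyset$.
\item If the stem of $q$ extends $s$ and $M\cap C(p,q)^r\neq\emptyset$, then $p$ and $q$ are compatible.
\end{enumerate}
\end{lem}
\begin{proof}
Items (1) and (2) are immediate from the definition. In (3), if $q=(s',M')$, then $(s',(M\cap C(p,q)^r)\x M')$ is a common extension.
\end{proof}

If $C$ is clopen and $M\cap C^r\neq\emptyset$, then $(s^\frown C,M\cap C^r)\le(s,M)$. Each condition admits more than one such $C$.
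Hence, the stems in a generic filter form an infinite sequence $C_1,C_2,\dots$, which is not in the ground model.

\begin{lem}\label{generic}
The generic sequence has the following properties.
\begin{enumerate}
\item Each point of $H$ belongs to almost all sets $C_i$.
\item Let $\cV$ be a family of clopen sets in the ground model. Assume that there, $\Can^r\sm\bigcup_{C\in\cV}C^r$ is negligible for each $r$.
Then $C_i\in\cV$ for infinitely many $i$.
\item The set $K=\bigcup_n\bigcap_{i\ge n}C_i$ is a hull of $H$, contained in every open superset of $H$ coded in the ground model.
\end{enumerate}
\end{lem}
\begin{proof}
(1) For $x\in H$, each condition $(s,M)$ is extended by $(s,M\x\{x\})$. This forces $x$ into all later sets.

(2) Given $(s,M)$, the set $M$ is not negligible, and so it meets $C^r$ for some $C\in\cV$. Thus, $C$ can be appended to $s$.

(3) An open set $O\supseteq H$ is a hull. Hence, (2) applies to the family of clopen subsets of $O$, and $C_i\sbst O$ for infinitely many $i$.
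\end{proof}

\section{Tame forcing notions}\label{sec:tame}

We need an iterable property which keeps $\fb$ small, and prevents new reals from joining a Hurewicz set with no perfect subset.
In this section, $V$ denotes the ground model. For a finite binary sequence $t$, let $[t]$ be the set of points of $\Can$ extending $t$.

\begin{defn}
A subset $A$ of a forcing notion $\bbP$ is \emph{tame} if the following hold for all $\bbP$-names $\dot x$ and $\dot f$, for elements of $\Can$ and $\NN$, respectively.
\begin{itemize}
\item[(T1)] There is a countable $Q\sbst\Can$ such that for each $p\in A$, there is $z\in Q$ with the following property:
For each $l$, some $q\le p$ forces $\dot x\rest l=z\rest l$.
\item[(T2)] There is $g\in\NN$ such that for each $p\in A$, there is $k_0$ with the following property:
For each $k_1$, some $q\le p$ forces $\dot f(k)\le g(k)$ for all $k\in[k_0,k_1)$.
\item[(T3)] There is $h\in\NN$ such that for each $p\in A$, either some $q\le p$ forces $\dot x\in V$, or there is $k_0$ with the following property:
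For each $k_1$ and all $t_k\in\{0,1\}^{h(k)}$, $k\in[k_0,k_1)$, some $q\le p$ forces $\dot x\notin\bigcup_{k\in[k_0,k_1)}[t_k]$.
\end{itemize}
The forcing notion $\bbP$ is \emph{tame} if it is a tame subset of itself.
\end{defn}

We refer to $Q$, $g$, and $h$ as \emph{witnesses}. They remain witnesses when enlarged (in the sense of $\le^*$, in the case of functions), and $k_0$ may be enlarged as well.
Also, if the requirement in one of the clauses holds for an extension of $p$, then it holds for $p$.

The following preservation result uses interpretations of names, in the manner of Judah and Shelah \cite{JS}.

\begin{prop}\label{iter}
\mbox{}
\begin{enumerate}
\item Singletons are tame, and so are countable unions of tame sets.
\item Assume that $\bbP*\dot\bbQ$ is ccc, $\bbP$ is tame, and $\bbP$ forces that $\dot A$ is a tame subset of $\dot\bbQ$.
Then $\{(p,\dot q):p\Vdash\dot q\in\dot A\}$ is a tame subset of $\bbP*\dot\bbQ$.
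\item A finite support iteration of tame ccc forcing notions is tame.
\end{enumerate}
\end{prop}
\begin{proof}
(1) For countable unions, enlarge the witnesses. For a singleton $\{p\}$, a decreasing sequence below $p$ that decides more and more of $\dot x$ and $\dot f$ gives (T1) and (T2).

For (T3), assume that no extension of $p$ forces $\dot x\in V$. Construct conditions $p_\sigma$, for finite binary sequences $\sigma$, such that $p_\emptyset=p$,
and $p_{\sigma0},p_{\sigma1}\le p_\sigma$ decide some digit of $\dot x$ differently. Let $h(k)$ bound the positions of these digits, over all $\sigma$ of length $k-1$.
Given $t_k\in\{0,1\}^{h(k)}$ and such $\sigma$, one of $p_{\sigma0},p_{\sigma1}$ forces $\dot x\notin[t_k]$. Walk down the tree accordingly.

(2) Let $(p,\dot q)$ range over the set in question.

(T1): Let $\{\dot z_n:n\in\N\}$ name a witness for $\dot x$ in $V^\bbP$, and let $Q$ be the union of witnesses for the $\bbP$-names $\dot z_n$.
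Extend $p$ to a condition $p'$ that decides an $n$ for which $\dot z_n$ is as required for $\dot q$. Let $z\in Q$ be as required for $p'$ and $\dot z_n$.
Given $l$, extend $p'$ to force $\dot z_n\rest l=z\rest l$, and then extend $\dot q$ to force $\dot x\rest l=\dot z_n\rest l$.

(T2): Let $\dot g$ name a witness for $\dot f$ in $V^\bbP$, and let $g$ be a witness for the $\bbP$-name $\dot g$.
Extend $p$ to a condition $p'$ that decides the number $k_0$ for $\dot q$, and enlarge $k_0$ so that it also serves $p'$.
Given $k_1$, extend $p'$ to force $\dot g\le g$ on $[k_0,k_1)$, and then extend $\dot q$ to force $\dot f\le\dot g$ there.

(T3): By the ccc, there are $\bbP$-names $\dot x_n$, $n\in\N$, such that each condition forcing $\dot x\in V^\bbP$ has an extension forcing $\dot x=\dot x_n$ for some $n$.
Let $\dot h$ name a witness for $\dot x$ in $V^\bbP$. Let $h$ be a $\le^*$-bound for a (T2)-witness for $\dot h$, and for (T3)-witnesses for all $\dot x_n$.

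If some $(p',\dot q')\le(p,\dot q)$ forces $\dot x=\dot x_n$, apply (T3) to $p'$ and $\dot x_n$.
Otherwise, $p$ forces that no extension of $\dot q$ forces $\dot x\in V^\bbP$.
Choose $p'$ and $k_0$ as in the proof of (T2). Given $k_1$ and the sequences $t_k$, extend $p'$ to force $\dot h\le h$ on $[k_0,k_1)$.
Then extend $\dot q$ to force $\dot x\notin[t_k\rest\dot h(k)]$ for all $k\in[k_0,k_1)$.

(3) We proceed by induction on the length $\delta$ of the iteration. Successor steps are covered by (2).
Assume that $\delta=\sup_n\delta_n$, with $\delta_n<\delta$. Apply (2) to $\bbP_{\delta_n}$ and the quotient $\bbP_\delta/\bbP_{\delta_n}$, with $\dot A$ consisting of the trivial condition.
This shows that $\bbP_{\delta_n}$ is a tame subset of $\bbP_\delta$. By (1), $\bbP_\delta=\bigcup_n\bbP_{\delta_n}$ is tame.

If $\delta$ has uncountable cofinality, we may assume that $\dot x$ and $\dot f$ are $\bbP_\gamma$-names for some $\gamma<\delta$.
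The witnesses from $\bbP_\gamma$ work, since each extension of $p\rest\gamma$ in $\bbP_\gamma$ is compatible with $p$.
\end{proof}

In particular, Cohen forcing is tame. In the next proof, (T1) is the familiar limit argument for centered sets.
The use of compactness for (T2) extends the argument of \cite{CRZ} that Mathias forcing with a Hurewicz filter preserves unbounded families.

\begin{thm}\label{PHtame}
For each Hurewicz set $H\sbst\Can$, the forcing notion $\bbP_H$ is tame.
\end{thm}
\begin{proof}
Fix names $\dot x$ and $\dot f$. By Proposition \ref{iter}(1), it suffices to consider the set $A$ of all conditions $(s,M)$ with a given stem $s$,
and with $M\sbst\Can^r$ for a given $r$.

(T1): Consider the tree of all finite binary sequences $t$ such that no member of $A$ forces $\dot x\notin[t]$.
As $A$ is centered, every level of this tree is nonempty. Let $z$ be a branch. Then $Q=\{z\}$ is a witness.

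We prove (T2) and (T3) together. Since $\bbP_H$ adds a new real, we may assume that $\dot x$ is forced not to be in $V$: Redefine it in the case that it is.
Say that $(q',q'')$ is a \emph{$k$-pair below $q$} if $q',q''\le q$, both conditions decide $\dot f(k)$, and they decide some digit of $\dot x$ differently.
There are $k$-pairs below every condition. Let
$$L(q,k)=\Can^r\sm\bigcup\bigl\{(C(q,q')\cap C(q,q''))^r:(q',q'')\text{ is a $k$-pair below }q\bigr\}.$$
This set is compact.

\begin{claim}
Each set $L(q,k)$ is negligible.
\end{claim}
\begin{proof}
Otherwise, it has an essential subset $M$ (Lemma \ref{ess}). Write $q=(t,M_0)$.
Take a $k$-pair $(q',q'')$ below $(t,M_0\x M)$, and let $l$ be the position of a digit on which $q'$ and $q''$ disagree. By Lemma \ref{basic}, the sets
$$M'=M\cap C(q,q')^r,\qquad M''=M\cap C(q,q'')^r$$
are nonempty, and thus essential. Let $q^*\le(t,M_0\x M'\x M'')$ decide $\dot f(k)$ and $\dot x(l)$.
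It disagrees on $\dot x(l)$ with one of $q',q''$, say with $q'$. Then $(q',q^*)$ is a $k$-pair below $q$.
As $q^*\le(t,M')$, there is a point in $M'\cap C(q,q^*)^r$.
This point lies in $M\sbst L(q,k)$, and also in $(C(q,q')\cap C(q,q^*))^r$; a contradiction.
\end{proof}

Let $q_0=(s,\Can^0)$. There are only countably many clopen sets. Hence, there is a countable $E\sbst\bbP_H$, containing $q_0$, such that for all $q\in E$ and all $k$,
the union in the definition of $L(q,k)$ is attained by pairs from $E$.
By Lemma \ref{ideal}, there is a hull $F$ such that $F^r$ is disjoint from $L(q,k)$ for all $q\in E$ and all $k$.
Write $F$ as an increasing union of compact sets $F_i$. Each essential subset of $\Can^r$ meets some $F_i^r$.
It therefore suffices to find, for a fixed $i$, witnesses for those $(s,M)\in A$ with $M\cap F_i^r\neq\emptyset$.

Define finite sets $E_k\sbst E$, starting with $E_0=\{q_0\}$. For each $q\in E_{k-1}$, use compactness to choose finitely many $k$-pairs $(q',q'')$ below $q$, from $E$,
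such that the sets $(C(q,q')\cap C(q,q''))^r$ cover $F_i^r$. Let $E_k$ consist of the members of all chosen pairs.
Let $g(k)$ bound the values that they give to $\dot f(k)$. Let $h(k)$ be so large that each chosen pair disagrees on one of the first $h(k)$ digits of $\dot x$.

Now let $p=(s,M)$ and $z\in M\cap F_i^r$, and let $t_k\in\{0,1\}^{h(k)}$ for all $k$.
Given $q_{k-1}\in E_{k-1}$, take a chosen $k$-pair $(q',q'')$ below it such that $z\in(C(q_{k-1},q')\cap C(q_{k-1},q''))^r$.
One of its members forces $\dot x\notin[t_k]$; let this be $q_k$. Then $q_k$ forces
$$\dot f(j)\le g(j)\quad\text{and}\quad\dot x\notin[t_j]\qquad\text{for all }j\le k.$$
Moreover, $z\in M\cap C(q_0,q_k)^r$, so that $q_k$ is compatible with $p$ by Lemma \ref{basic}(3). This gives (T2) and (T3), with $k_0=1$.
\end{proof}

\section{The solution}\label{sec:model}

Start with a model of GCH, and perform a finite support iteration of length $\omega_2$. Let $V_\alpha$ denote the model obtained after $\alpha$ steps.
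At a successor stage $\alpha$, a bookkeeping device provides a set $H_\alpha\sbst\Can$ in $V_\alpha$.
If $H_\alpha$ is Hurewicz in $V_\alpha$, we force with $\bbP_{H_\alpha}$. Otherwise, and at all other stages, we use Cohen forcing.

The iterands are ccc and have cardinality at most continuum. The following facts are therefore standard.
\begin{enumerate}
\item[(a)] Cardinals are preserved, the Continuum Hypothesis holds in $V_\alpha$ for $\alpha<\omega_2$, and $\fc=\aleph_2$ in $V_{\omega_2}$.
\item[(b)] Each set of at most $\aleph_1$ reals in $V_{\omega_2}$ belongs to some $V_\alpha$, $\alpha<\omega_2$.
We arrange the bookkeeping so that each such subset of $\Can$ is equal to $H_\alpha$ for cofinally many successor ordinals $\alpha$.
\item[(c)] For each function $\Phi\in V_{\omega_2}$ from reals to reals, there are arbitrarily large limit ordinals $\alpha<\omega_2$ such that $V_\alpha$ is closed under $\Phi$.
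(Close off in $\omega_1$ steps, using (a) and (b).)
\end{enumerate}
By Proposition \ref{iter} and Theorem \ref{PHtame}, applied in $V_\alpha$, we also have:
\begin{enumerate}
\item[(d)] For each $\alpha<\omega_2$, the remainder of the iteration is tame in $V_\alpha$.
\end{enumerate}
Unless stated otherwise, we argue in $V_{\omega_2}$. Open, compact, and $\sigma$-compact sets are identified with their codes.

\begin{lem}\label{down}
Let $\alpha<\omega_2$.
\begin{enumerate}
\item Each unbounded subset of $\NN$ in $V_\alpha$ remains unbounded. In particular, $\fb=\aleph_1$.
\item If $H\sbst\Can$ is Hurewicz and $H\in V_\alpha$, then $H$ is Hurewicz in $V_\alpha$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Work in $V_\alpha$. Assume that $p$ forces $\dot f$ to bound $Y$, and let $g$ be a (T2)-witness for $\dot f$.
For each $y\in Y$, there are $p'\le p$ and $n$ such that $p'$ forces $y(k)\le\dot f(k)$ for all $k\ge n$. Applying (T2) to $p'$, we get $y\le^* g$.

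(2) Let $\{U^n_m:m\in\N\}$, $n\in\N$, be a sequence of open covers of $H$ in $V_\alpha$.
The set of functions $n\mapsto\min\{m:x\in U^n_m\}$, $x\in H$, is bounded in $V_{\omega_2}$. By (1), it is bounded in $V_\alpha$.
\end{proof}

We first treat small sets.

\begin{prop}\label{small}
Every Hurewicz set $H\sbst\Can$ with $|H|\le\aleph_1$ is a $\gamma$-set.
\end{prop}
\begin{proof}
By (b) and Lemma \ref{down}, we have forced with $\bbP_H$ at cofinally many stages.
Given $\aleph_1$ many compact sets disjoint from $H$, take such a stage by which all of them have appeared.
By Lemma \ref{generic}(3), some hull is disjoint from all of them. The same follows for $\aleph_1$ many $\sigma$-compact sets.

We deduce that every compact $L\sbst\Can^r$ disjoint from $H^r$ is negligible. By induction on $j\le r$, we find hulls $E_1,\dots,E_j$ with
$$L\cap(E_1\x\dots\x E_j\x H^{r-j})=\emptyset.$$
Assume that this holds for some $j<r$. For each $y\in H^{r-j-1}$, the set
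$$\{z\in\Can:L\cap(E_1\x\dots\x E_j\x\{z\}\x\{y\})\neq\emptyset\}$$
is $\sigma$-compact and disjoint from $H$. There are at most $\aleph_1$ such sets, so some hull $E_{j+1}$ is disjoint from all of them.
Finally, $L$ is disjoint from $(E_1\cap\dots\cap E_r)^r$.

Now let $\cU$ be a family of proper open subsets of $H$, such that each finite subset of $H$ is contained in a member of $\cU$.
Let $\cV$ be the family of clopen sets $C\sbst\Can$ for which $C\cap H$ is contained in a member of $\cU$.
For each $r$, the compact set $\Can^r\sm\bigcup_{C\in\cV}C^r$ is disjoint from $H^r$, and is therefore negligible.
Take a stage $\alpha$ at which we have forced with $\bbP_H$, such that $V_\alpha$ contains $\cV$ and a sequence of hulls witnessing this for all $r$.
By Lemma \ref{generic}, infinitely many terms of the generic sequence belong to $\cV$, and each point of $H$ is in almost all of these terms.
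Enlarging their traces on $H$ to members of $\cU$, we obtain a point-cofinite sequence.
\end{proof}

It remains to show that there are no large examples. Bounding the cardinality of such sets by reflection to an intermediate model is a known strategy;
see \cite{HSZ} for the Sacks model. Our argument has two steps. The first shows that the set has strong measure zero.

\begin{lem}\label{smz}
Let $X\sbst\Can$ be a Hurewicz set with no perfect subset. For each $h\in\NN$, there are $t_k\in\{0,1\}^{h(k)}$, $k\in\N$, such that each point of $X$ belongs to
infinitely many of the sets $[t_k]$.
\end{lem}
\begin{proof}
For each sequence of perfect sets, there is a hull of $X$ containing none of them: Pick in each a point outside $X$, and apply Theorem \ref{JMSS}.
By (c), there is a limit ordinal $\alpha<\omega_2$ such that $h\in V_\alpha$, and for sequences in $V_\alpha$ such a hull can be found in $V_\alpha$.

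The Cohen real added at stage $\alpha$ yields a sequence $t_k\in\{0,1\}^{h(k)}$, $k\in\N$, such that each point of $\Can\cap V_\alpha$ belongs to infinitely many sets $[t_k]$.
Assume that some $x\in X$ does not. Then for some $n$, $x$ belongs to the compact set
$$L=\Can\sm\bigcup_{k\ge n}[t_k],$$
which is coded in $V_{\alpha+1}$ and has no points in $V_\alpha$.

In $V_{\alpha+1}$, let $\dot x$ be a name for $x$ with respect to the remainder of the iteration, and let $\{z_m:m\in\N\}$ be a (T1)-witness for $\dot x$.
In $V_\alpha$, let $\dot z_1,\dot z_2,\dots$ be a sequence of Cohen names for these points. For each $m$, and each Cohen condition $c$ forcing $\dot z_m\notin V_\alpha$, the set
$$P_{m,c}=\{z\in\Can:\text{for each $l$, some $c'\le c$ forces }\dot z_m\rest l=z\rest l\}$$
is perfect. This countable family of perfect sets is coded in $V_\alpha$.
Thus, there is a hull $F=\bigcup_iF_i$ of $X$, with the compact sets $F_i$ coded in $V_\alpha$, which contains no $P_{m,c}$.

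Take $i$ such that $x\in F_i$. Over $V_{\alpha+1}$, some condition $p$ forces $\dot x\in F_i\cap L$.
Since this set is closed, the point $z_m$ provided for $p$ by (T1) belongs to it. In particular, $z_m\in F_i$ and $z_m\notin V_\alpha$.
Some Cohen condition $c$ forces these two statements. But then $P_{m,c}\sbst F_i$; a contradiction.
\end{proof}

\begin{prop}\label{large}
Every Hurewicz set $X\sbst\Can$ with no perfect subset has cardinality at most $\aleph_1$.
\end{prop}
\begin{proof}
By Lemma \ref{smz} and Theorem \ref{JMSS}, for each $h\in\NN$ there are $t_k\in\{0,1\}^{h(k)}$, $k\in\N$, and compact sets $F_i$, $i\in\N$, such that
\begin{equation}\label{hull}
X\sbst\bigcup_iF_i\sbst\bigcap_n\bigcup_{k\ge n}[t_k].
\end{equation}
By (c), there is $\alpha<\omega_2$ such that for each $h\in V_\alpha$, these two sequences can be found in $V_\alpha$.
We show that $X\sbst V_\alpha$, which suffices by (a).

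Assume that $x\in X\sm V_\alpha$. In $V_\alpha$, let $\dot x$ be a name for $x$, let $h$ be a (T3)-witness for $\dot x$, and let $t_k$ and $F_i$ be as in \eqref{hull} for this $h$.
For some $i$, there is a condition $p$ forcing that $\dot x\in F_i$ and $\dot x\notin V_\alpha$. Let $k_0$ be given for $p$ by (T3).
By compactness, $F_i\sbst\bigcup_{k\in[k_0,k_1)}[t_k]$ for some $k_1$. By (T3), an extension of $p$ forces $\dot x$ to lie outside this union; a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
In $V_{\omega_2}$ we have $\fb=\aleph_1$ and $\fc=\aleph_2$. A set of reals with any of the three properties has no perfect subset.
It is therefore zero-dimensional, and we may assume that it is a subset of $\Can$.
The implication $(1)\Rightarrow(2)$ is Proposition \ref{large}, $(2)\Rightarrow(3)$ is Proposition \ref{small}, and $(3)\Rightarrow(1)$ is part of \eqref{chain}.
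\end{proof}

Together with Corollary \ref{strict}, and the examples of \cite{SWZ} for the last item, this gives the following.

\begin{cor}
Each of the following statements is independent of ZFC.
\begin{enumerate}
\item (For a given $k$.) Some set of reals satisfies $\Ugg{k+1}$ but not $\Ugg{k}$.
\item Some set of reals satisfies $\Ugg{\id}$ but not $\Ugg{2}$.
\item Some Hurewicz set of reals with no perfect subset does not satisfy $\Ugg{\id}$.\qed
\end{enumerate}
\end{cor}

The collapse in Theorem \ref{main} is not caused by a lack of examples, since the sets of Theorem \ref{Ts} exist in every model.

\begin{cor}
It is consistent that there are uncountable $\gamma$-sets, and the class of $\gamma$-sets is closed under finite products and countable unions.
\end{cor}
\begin{proof}
Work in the model of Theorem \ref{main}. Property (2) of that theorem holds for the sets of Theorem \ref{Ts}, and is preserved by countable unions.
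A product $X\x Y$ is a closed subspace of the square of the disjoint union of $X$ and $Y$, and being a $\gamma$-set is preserved by finite powers and by closed subsets \cite{coc2}.
\end{proof}

The Cohen reals make the dominating number $\fd$ equal to $\aleph_2$ in our model. We do not know whether the inequality $\fb<\fd$ is necessary for the collapse.

\begin{prob}
Does $\fb=\fd$ imply that some set of reals satisfies $\Ugg{2}$ but not $\sgg$?
\end{prob}

\end{document}
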